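\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\title[Structure coefficients: positivity and exact degree]{Structure coefficients of the Hecke algebra of $(\mathcal S_{2n},\mathcal B_n)$ and their Jack deformation: positivity and exact degree for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Tout proved that the normalized structure coefficients of the Hecke algebra of $(\mathcal S_{2n},\mathcal B_n)$ are polynomials in $n$ with non-negative coefficients in a falling factorial basis. Goulden, Jackson and \'Sniady conjectured that positivity persists, coefficient by coefficient, in a deformation with a parameter $b$. We prove this when the first partition is arbitrary, the second has only long parts compared with the size of the first, and the third is arbitrary. In the same range we find the exact degree in $n$. Both results follow from a theorem on connected coefficients: if one partition is fixed and completed by ones, the $b$-conjecture holds for all but finitely many choices of the other two.

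\section{Introduction}

The conjugacy classes of the symmetric group $\mathcal S_n$ span the center of its group algebra. Farahat and Higman \cite{FH} showed that the structure coefficients of this center are polynomials in $n$ when the cycle types are fixed up to parts equal to $1$, and Ivanov and Kerov \cite{IK} explained this combinatorially. Tout \cite[Theorem 2.1]{Tout} proved the analogous result for the Hecke algebra of $(\mathcal S_{2n},\mathcal B_n)$, where $\mathcal B_n$ is the hyperoctahedral group. For partitions $\lambda,\delta,\rho$ without parts equal to $1$, the structure coefficient is
\[
2^nn!\sum_j a_j\,(n-|\rho|)_j,\qquad a_j\in\Q_{\ge0}.
\]
He also gave upper bounds for the degree of this sum.

These two algebras are the cases $b=0$ and $b=1$ of a family that Goulden and Jackson \cite{GJ} built from Jack polynomials. In this family $a_j$ becomes a function $a_j(b)$. Do\l\k{e}ga and F\'eray \cite{DF16} proved that it is a polynomial, and Ben Dali \cite{BD23,BD24} that $j!\,a_j(b)\in\mathbb Z[b]$. The expected form of Tout's theorem is $j!\,a_j(b)\in\N[b]$. This is a conjecture of \'Sniady \cite{Sn19}, and it implies the Matching-Jack conjecture of \cite{GJ}. Both follow from a statement on connected coefficients, the $b$-conjecture of \cite{GJ}, recently refined by Mozgovoy \cite{Moz}.

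Positivity is known in several special situations.
\begin{itemize}
\item It holds after summing over all partitions of a given length in one of the three positions, hence when one partition is $(n)$ (Chapuy and Do\l\k{e}ga \cite{CD}, Ben Dali \cite{BD22}).
\item It holds for the coefficient of the highest allowed power of $b$ in the Matching-Jack conjecture (Burchardt \cite{Bur}).
\item It holds when $|\rho|+j\ge|\lambda|+|\delta|-2$ (Ben Dali \cite{BD24}).
\item When $\lambda$ is a single part, it holds if this part is at most $9$, and for connected coefficients of Euler genus at most $4$ (Thibon \cite{Thi}).
\end{itemize}

In this paper we prove positivity for every $\lambda$, $\rho$ and $j$, provided that the parts of $\delta$ exceed a bound depending only on $|\lambda|$. There is no restriction on the genus or on the numbers of parts. Under the same hypothesis we decide which $a_j$ are non-zero. This replaces Tout's bounds by the exact degree, and so sharpens his theorem for the Hecke algebra itself. We do not remove the hypothesis on $\delta$, and the full conjectures remain open.

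Our starting point is the family of operators of Nazarov and Sklyanin \cite{NS}, expanded in the ribbon paths of Moll \cite{Moll}. Ben Dali and Do\l\k{e}ga \cite{BDD} used these paths to write the eigenvalues in terms of Jack characters. Inverting such relations gives polynomiality and integrality \cite{BDD,Thi}, but it creates signs. We show that the signs cancel to leading order, and that what remains counts a class of paths which we call primitive. The cancellation is modelled on the relation between Boolean and free cumulants (compare \cite{Leh}). The degree count behind it is close in spirit to \'Sniady's approximate factorization \cite{Sn16}.

Section \ref{s2} contains the definitions and the statements. Section \ref{s3} introduces primitive diagrams and compares them with the connected coefficients. The two theorems are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} restates the result for Jack characters and describes what is left.

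\section{Definitions and statement of the main result}\label{s2}

\subsection{Partitions}
A partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ has size $|\mu|$, length $\ell(\mu)$ and $m_i(\mu)$ parts equal to $i$. We put $z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$, and $\mu\cup\nu$ is the union of the multisets of parts. A partition is \emph{proper} if $m_1=0$. For $\lambda$ proper and $n\ge|\lambda|$ we write $\lambda[n]=\lambda\cup(1^{n-|\lambda|})$. Finally, $(x)_j=x(x-1)\cdots(x-j+1)$.

\subsection{The Hecke algebra and its Jack deformation}
The $\mathcal B_n$-double cosets of $\mathcal S_{2n}$ are indexed by partitions of $n$, their coset-types \cite[VII.2]{Mac}. Let $K_\lambda(n)$ be the sum of the permutations of coset-type $\lambda[n]$. The structure coefficients are given by
\[
K_\lambda(n)K_\delta(n)=\sum_{\rho\text{ proper}}\alpha_{\lambda\delta}^\rho(n)K_\rho(n).
\]

Let $J_\xi$ be the Jack polynomial with parameter $1+b$, written in the power sums $p=(p_1,p_2,\dots)$ and normalized by $[p_1^{|\xi|}]J_\xi=1$. The $J_\xi$ are orthogonal for the scalar product in which the $p_\mu$ are orthogonal with squared norm $z_\mu(1+b)^{\ell(\mu)}$. With three families of variables $p,q,r$, put
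\[
\tau=\sum_\xi\frac{J_\xi(p)J_\xi(q)J_\xi(r)}{\langle J_\xi,J_\xi\rangle}
=\sum_{|\pi|=|\nu|=|\mu|}\frac{c^\pi_{\mu\nu}(b)}{z_\pi(1+b)^{\ell(\pi)}}\,p_\pi q_\nu r_\mu .
\]
For $n\ge|\rho|$ define $f_{\lambda\delta}^\rho(n;b)=c^{\rho[n]}_{\lambda[n]\,\delta[n]}(b)$, with the value $0$ if $n<\max(|\lambda|,|\delta|)$. Then \cite{GJ}
\[
\alpha_{\lambda\delta}^\rho(n)=2^nn!\,f_{\lambda\delta}^\rho(n;1),
\]
and $f_{\lambda\delta}^\rho(n;0)$ is the corresponding coefficient for the center of $\mathbb C[\mathcal S_n]$. The numbers $a_j(b)$ are defined by
\[
f_{\lambda\delta}^\rho(n;b)=\sum_{j\ge0}a_j(b)\,(n-|\rho|)_j\qquad(n\ge|\rho|).
\]

\subsection{Connected coefficients and splittings}
A \emph{triple} of size $|T|=n\ge1$ is a list $T=(\pi,\nu,\mu)$ of three partitions of $n$. Its \emph{Euler genus} is
\[
g(T)=n+2-\ell(\pi)-\ell(\nu)-\ell(\mu).
\]
The connected coefficients $h_T(b)$ are defined by
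\[
F=(1+b)\log\tau=\sum_T\frac{h_T(b)}{|T|}\,p_\pi q_\nu r_\mu .
\]
They are symmetric in $\pi,\nu,\mu$. The number $(n-1)!\,h_T(0)$ counts the triples of permutations of types $\pi,\nu,\mu$ that have product $1$ and generate a transitive group \cite{GJ}. So if $g(T)=0$, then $h_T(0)>0$ exactly when some rational function, unramified outside $0,\infty,1$, has ramification $\pi,\nu,\mu$ over these points.

\begin{definition}
A triple $T$ of size $n$ is \emph{admissible} in the following two cases:
\begin{itemize}
\item $g(T)\ge1$;
\item $g(T)=0$, and every part of each of the three partitions is at most $n/d$, where $d$ is the gcd of all parts of the other two.
\end{itemize}
A \emph{splitting of order $j$} of $(\lambda,\delta,\rho)$ is a multiset of triples of size at least $2$ whose componentwise union is $(\rho[m],\delta[m],\lambda[m])$, where $m=|\rho|+j$. It is admissible if all its triples are.
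\end{definition}

\subsection{Main result}
We put $N(k)=(2k)^{Ak^2}$, where $A$ is a sufficiently large absolute constant.

\begin{theorem}\label{main}
Let $\lambda,\delta,\rho$ be proper partitions, with $\lambda\neq\emptyset$.
\begin{enumerate}
\item If there is no admissible splitting of order $j$, then $a_j(b)=0$.
\item Suppose that all parts of $\delta$, or all parts of $\rho$, are at least $N(|\lambda|)$. Then $j!\,a_j(b)\in\N[b]$ for every $j$, and $a_j(b)\neq0$ if and only if there is an admissible splitting of order $j$.
\end{enumerate}
Under the hypothesis of \textup{(2)}, it follows that $f_{\lambda\delta}^\rho(n;b)\in\N[b]$ for every $n$. Moreover, for every $b>0$, and in particular for the Hecke algebra, the degree of $f_{\lambda\delta}^\rho$ in $n$ is the largest order of an admissible splitting. If there is no such splitting, the polynomial is zero.
\end{theorem}

For connected coefficients, the parts need not be long.

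\begin{theorem}\label{conn}
Let $\lambda\ne\emptyset$ be a proper partition, let $n\ge N(|\lambda|)$, and let $\pi,\nu$ be any partitions of $n$. Put $T=(\pi,\nu,\lambda[n])$ and $g=g(T)$. If $T$ is admissible, then
\[
h_T(b)=\sum_{0\le i\le g/2}h_{T,i}\;b^{g-2i}(1+b)^i\qquad\text{with all }h_{T,i}>0 .
\]
Otherwise $h_T=0$. When $g\ge1$, each ratio $h_{T,i}/n^{g+\ell(\lambda)}$ lies between two positive constants depending only on $\lambda$.
\end{theorem}

The inequalities $h_{T,i}\ge0$ are the refined $b$-conjecture for triples, and the $h_{T,i}$ are integers \cite{Moz}. Note that $|\lambda|\le2(|\lambda|-\ell(\lambda))=2(g+\ell(\pi)+\ell(\nu)-2)$. So for given $g$ and $\ell(\pi)+\ell(\nu)$, this conjecture has at most finitely many exceptions.

\begin{ex}\label{ex1}
Take $\lambda=(3)$ and $\delta=\rho=(m)$ with $m\ge3$. Tout's bounds say that the degree is at most $2$. An admissible splitting consists of a single triple, of Euler genus $2-2j$, so its order is $0$ or $1$. Indeed, Example \ref{ex2} and formula \eqref{aj} give
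\[
f_{(3)(m)}^{(m)}(n;b)=\binom m3(1+b+2b^2)+m(1+b)(n-m).
\]
\end{ex}

\subsection{Major steps of the proof}
We attach three series $C_\kappa$, $H_\kappa$, $M_\kappa$ to each composition $\kappa$. The series $C_\kappa$ counts connected diagrams, $M_\kappa$ counts the primitive ones, and $H_\kappa$ collects connected coefficients $h_T$. We then show three things.
\begin{enumerate}
\item To leading order in $n$, $C_\kappa$ is a sum over trees of products of series $H$.
\item To leading order, $C_\kappa$ is the same sum of products of series $M$. Hence $H_\kappa$ and $M_\kappa$ agree up to a factor $1/n$ in the error.
\item Every coefficient of $M_\kappa$ that we need has the largest possible order of growth, uniformly in $\pi$ and $\nu$.
\end{enumerate}
Theorem \ref{conn} follows, and Theorem \ref{main} is obtained by exponentiating $F$.

\section{Diagrams and primitive diagrams}\label{s3}

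In this section $e$ is an indeterminate independent of $b$, to be specialized to $1+b$. We give degree $2$ to $e$ and degree $1$ to $b$ and to every $p_m$ and $q_m$. The letter $\kappa=(\kappa_1,\dots,\kappa_s)$ denotes a composition of $k\ge1$. Constants implied by $O(\cdot)$ are absolute.

\subsection{Definition}
An \emph{excursion} with $m+1$ steps, $m\ge1$, is a sequence of integer heights $0,y_1,\dots,y_m,0$ with all $y_i\ge1$. A step is \emph{up}, \emph{down} or \emph{flat}. Its \emph{size} is the absolute change in height.

\begin{definition}
A \emph{diagram} $D$ of shape $\kappa$ consists of:
\begin{itemize}
\item $s$ successive excursions, the $i$-th having $\kappa_i+1$ steps;
\item a \emph{level} in $\{1,\dots,y\}$ for each flat step at height $y$;
\item a set of disjoint \emph{arcs}, each joining a down step to a later up step of the same size.
\end{itemize}
Up and down steps that lie in no arc are \emph{free}. The diagram is \emph{connected} if its arcs connect its excursions. We put
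\[
w(D)=b^{\#\text{flat steps}}\prod_{\text{arcs}}(e\cdot\text{size}),\qquad
X^D=\prod_{\text{free down}}p_{\text{size}}\prod_{\text{free up}}q_{\text{size}},
\]
and
\[
C_\kappa=e^{1-s}\sum_{D\text{ connected}}w(D)X^D .
\]
\end{definition}

If $X^D=p_\pi q_\nu$, then $\pi$ and $\nu$ have the same size $n\ge1$. All heights and sizes in $D$ are at most $n$, because the down step of an arc comes before its up step.

Let $Y=\sum Y_{\pi\nu}\,p_\pi q_\nu$, the sum being over $|\pi|=|\nu|=n\ge1$, with $Y_{\pi\nu}\in\Q[b,e]$. We always write $v=\ell(\pi)+\ell(\nu)$. Let $|Y_{\pi\nu}|$ be the sum of the absolute values of the coefficients of $Y_{\pi\nu}$. Define $\|Y\|_d$ as the least constant $L\in[0,\infty]$ such that
\[
|Y_{\pi\nu}|\le L\,n^{d-v}\qquad\text{whenever }v\le d,
\]
except that $\|Y\|_d=\infty$ if some $Y_{\pi\nu}$ with $v>d$ is non-zero. Clearly $\|Y\|_{d+1}\le\|Y\|_d$. The parts of $\pi$ and $\nu$ can be distributed among $c$ factors in at most $c^v$ ways, so
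\begin{equation}\label{prod}
\|Y_1\cdots Y_c\|_d\le c^d\prod_i\|Y_i\|_{d_i},\qquad d=d_1+\dots+d_c .
\end{equation}

\begin{lemma}\label{count}
The series $C_\kappa$ has coefficients in $\N[b,e]$ and is homogeneous of degree $k-s+2$. Moreover $\|C_\kappa\|_{k+1}\le(2k)^{O(k)}$.
\end{lemma}

\begin{proof}
Let $D$ be connected, with $a$ arcs, $t$ flat steps and $X^D=p_\pi q_\nu$. Then $a\ge s-1$ and $k+s=v+2a+t$. This gives the first two claims, and also $v\le k+1$.

Fix $\pi$ and $\nu$. There are $(2k)^{O(k)}$ ways to say which steps are flat, which are joined by arcs, and which part each free step carries. Choose a spanning tree of arcs. The sizes of the other $a-s+1$ arcs determine the sizes of the tree arcs, since every excursion returns to $0$. Each arc has size at most $n$, and each flat step has at most $n$ levels. The total is therefore at most $n^{(a-s+1)+a+t}=n^{k+1-v}$.
\end{proof}

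\subsection{A recursion for the connected coefficients}
A \emph{marked diagram} of shape $\kappa$ is a pair $(D,P)$. Here $D$ is a diagram of shape $\kappa$ whose free down steps all have size $1$, and $P$ is a set partition of its free up steps. For a block $B\in P$, let $\kappa(B)$ list the sizes of its steps in order of time.

The \emph{graph} of $(D,P)$ has the excursions and the blocks as vertices. Each arc gives an edge between the excursions containing its ends. Each free up step gives an edge between its excursion and its block. Let $\mathcal E_\kappa$ be the set of marked diagrams whose graph is connected.

Suppose that $(D,P)\in\mathcal E_\kappa$ has $a$ arcs, $t$ flat steps, $u$ free up steps and $c$ blocks. The cycle rank of its graph is $x=u+a-(s+c-1)\ge0$. Put
\[
w(D,P)=e^{u-c+1-s}\,w(D),
\]
which is a positive integer times $b^te^x$. There are $\sum_B|\kappa(B)|$ free down steps, so counting the $k+s$ steps gives
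\begin{equation}\label{order}
\sum_{B\in P}\bigl(|\kappa(B)|+1\bigr)=k+1-x-a-t .
\end{equation}
All heights in $D$ are at most $2k$. Hence $\mathcal E_\kappa$ is finite, and the integer factors of the $w(D,P)$ add up to at most $(2k)^{O(k)}$.

Call $(D,P)$ a \emph{tree} if $x=a=t=0$. A tree has weight $1$. There is exactly one tree with $c=1$: each of its excursions has a single up step, and its block has $\kappa(B)=\kappa$. We call it the \emph{trivial} tree. By \eqref{order},
\begin{equation}\label{small}
\sum_{B\in P}|\kappa(B)|\le k-1\qquad\text{for every other element of }\mathcal E_\kappa .
\end{equation}
Consequently the equations
\begin{equation}\label{recH}
C_\kappa=\sum_{(D,P)\in\mathcal E_\kappa}w(D,P)\prod_{B\in P}H_{\kappa(B)}
\end{equation}
define series $H_\kappa$ with coefficients in $\mathbb Z[b,e]$, by induction on $k$.

\begin{prop}\label{ident}
The series $H_\kappa$ is homogeneous of degree $k-s+2$. If $\lambda\neq\emptyset$ is proper and $T=(\pi,\nu,\lambda[n])$, then $[p_\pi q_\nu]H_\lambda$ is homogeneous of degree $g(T)$ in $b$ and $e$, and
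\[
h_T(b)=\frac n{z_\lambda}\,[p_\pi q_\nu]H_\lambda\Big|_{e=1+b}.
\]
\end{prop}

\begin{proof}
By induction and \eqref{order}, each non-trivial term of \eqref{recH} has degree
\[
t+2x+\sum_B\bigl(|\kappa(B)|-|B|+2\bigr)=k-s+2 .
\]
This proves homogeneity. For $\kappa=\lambda$ we have $k-s+2-v=g(T)$.

Now set $e=1+b$ and $p_l^*=e\,l\,\partial/\partial p_l$. Let $I^{(m)}$ be the sum, over all excursions with $m+1$ steps, of the product of the following operators, the first step acting first: $p_l^*$ for an up step of size $l$, $p_l$ for a down step of size $l$, and $by$ for a flat step at height $y$. By Nazarov and Sklyanin \cite[Theorem 2]{NS}, every $J_\xi$ is an eigenvector of $I^{(m)}$. So $I=I^{(\kappa_s)}\cdots I^{(\kappa_1)}$ has the same effect on $\tau$ whether it acts on the variables $p$ or on the variables $r$. Normal ordering with $[p_l^*,p_l]=el$ gives
\[
I=\sum_{D\text{ of shape }\kappa}w(D)\prod_{\text{free down}}p_{\text{size}}\prod_{\text{free up}}p^*_{\text{size}} .
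\]

We evaluate both actions at $r^0=(1,0,0,\dots)$. Since $J_\xi(r^0)=1$, the Cauchy identity \cite[VI.10]{Mac} gives
\begin{equation}\label{cauchy}
\tau|_{r=r^0}=\Omega:=\exp\sum_{l\ge1}\frac{p_lq_l}{e\,l}.
\end{equation}
We have $p_l^*\Omega=q_l\Omega$, so the action on $p$ gives $\Omega\sum_Dw(D)X^D$.

For the action on $r$, put
\[
\widetilde H_\kappa=\Bigl(\prod_i\kappa_i\frac{\partial}{\partial r_{\kappa_i}}\Bigr)F\,\Big|_{r=r^0}.
\]
Only diagrams whose free down steps have size $1$ survive at $r^0$. Differentiating $\tau=\exp(F/e)$ produces a sum over set partitions of the free up steps. We obtain
\[
\sum_Dw(D)X^D=\sum_{(D,P)}w(D)\prod_{B\in P}e^{|B|-1}\widetilde H_{\kappa(B)},
\]
where the sums are over all diagrams and all marked diagrams of shape $\kappa$.

On each side, group the excursions into connected components. Each side becomes a sum, over the set partitions of $\{1,\dots,s\}$, of products of connected sums. The identity holds for every subsequence of $\kappa$, so by induction on $s$ the connected sums agree. Thus the $\widetilde H_\kappa$ satisfy \eqref{recH} with $e=1+b$, and they are the specializations of the $H_\kappa$. Finally, $[p_\pi q_\nu]\widetilde H_\lambda=z_\lambda h_T/n$ for proper $\lambda$.
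\end{proof}

In particular $h_T$ is a combination of the polynomials $b^{g-2i}(1+b)^i$. Polynomiality of $h_T$ is due to Do\l\k{e}ga and F\'eray \cite{DF17}; see also \cite{Moz} for this homogeneous form.

\begin{ex}\label{ex2}
We have $H_{(1)}=\sum_m p_mq_m$ and $H_{(2)}=C_{(2)}-bH_{(1)}$. Next,
\[
H_{(3)}=C_{(3)}-H_{(1)}^2-eH_{(1,1)}-3bH_{(2)}-b^2H_{(1)},\qquad H_{(1,1)}=\sum_m(m-1)p_mq_m .
\]
So $[p_mq_m]H_{(3)}=\binom{m-1}2(e+2b^2)$, and $[p_mp_1q_mq_1]H_{(3)}=5-2=3$ for $m\ge2$. In the second computation, the subtracted term $H_{(1)}^2$ is of the same order as $C_{(3)}$. The next subsection removes all terms of this kind.
\end{ex}

\subsection{Primitive diagrams}

\begin{definition}
Let $D$ be a diagram with one excursion. A \emph{factor} of $D$ is a run of at least two consecutive steps that starts and ends at the same height $y\ge1$ and satisfies:
\begin{enumerate}
\item all its intermediate heights are greater than $y$;
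\item all its flat steps have level greater than $y$;
\item it contains both ends or neither end of each arc.
\end{enumerate}
We call $D$ \emph{primitive} if it has no factor. A diagram with several excursions is primitive if each excursion, taken with its levels and with the arcs having both ends in it, is primitive. We put
\[
M_\kappa=e^{1-s}\sum_{D\text{ connected and primitive}}w(D)X^D .
\]
\end{definition}

Lowering its heights and levels by $y$ turns a factor into a diagram with one excursion. A \emph{\L ukasiewicz excursion} is an excursion with no flat step whose down steps all have size $1$.

\begin{lemma}\label{pieces}
Diagrams of shape $(m)$ are in bijection with \L ukasiewicz excursions with $m+1$ steps in which each up step, of size $l$ say, carries a primitive diagram of shape $(l)$. These primitive diagrams, the \emph{pieces}, share out the steps and arcs of the original diagram, and sizes are preserved.
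\end{lemma}

\begin{proof}
By condition (1), two factors are nested or have no step in common. Delete the maximal factors of $D$. What remains is a diagram $D_0$, of shape $(l)$ say. It is primitive. Indeed, a factor of $D_0$, together with the factors deleted from its interior, would be a factor of $D$ lying in no maximal factor.

Conversely, take a primitive $D_0$ of shape $(l)$. At each of its $l$ intermediate heights, insert a finite sequence of one-excursion diagrams, raising their heights and levels accordingly. The inserted diagrams are factors. They are the maximal ones, because a factor lying in none of them would begin and end with steps of $D_0$ and would restrict to a factor of $D_0$.

So a one-excursion diagram is the same thing as a primitive diagram of some shape $(l)$ together with $l$ sequences of one-excursion diagrams. In the same way, a \L ukasiewicz excursion is an up step of some size $l$ followed by $l$ down steps, with a sequence of \L ukasiewicz excursions inserted before each of these down steps. The bijection follows by induction on $m$.
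\end{proof}

\begin{lemma}\label{recM}
We have
\[
C_\kappa=\sum_{\text{trees}}\ \prod_{B\in P}M_{\kappa(B)}+R_\kappa,
\qquad
0\le R_\kappa\le\sum_{\text{non-trees}}w(D,P)\prod_{B\in P}M_{\kappa(B)},
\]
where the sums are over $\mathcal E_\kappa$ and the inequalities are coefficientwise.
\end{lemma}

\begin{proof}
Let $D'$ be a connected diagram of shape $\kappa$. Apply Lemma \ref{pieces} to each excursion, ignoring for the moment the arcs between different excursions. This gives $s$ \L ukasiewicz excursions, which form a diagram $D$ without arcs. The up steps of $D$ correspond to the pieces.

The ignored arcs join pieces. Let $P$ be the partition of the pieces into connected components for these arcs. Since $D'$ is connected, $(D,P)\in\mathcal E_\kappa$. The pieces of a block $B$, ordered like the up steps of $D$ and taken with their arcs, form a connected primitive diagram of shape $\kappa(B)$. These diagrams and $(D,P)$ determine $D'$, and the weights and monomials multiply. So the $D'$ that lead to a given $(D,P)$ contribute to $C_\kappa$ at most
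\[
e^{1-s}\prod_Be^{|B|-1}M_{\kappa(B)}=w(D,P)\prod_BM_{\kappa(B)} .
\]

A family of connected primitive diagrams of shapes $\kappa(B)$ fails to occur only if one of its arcs joins two distinct pieces of the same excursion. If $(D,P)$ is a tree, the pieces of each block lie in different excursions. Every family then occurs, and the bound is an equality.
\end{proof}

\subsection{Comparison of the two series}

\begin{prop}\label{compare}
For every composition $\kappa$ of $k$,
\[
\|H_\kappa-M_\kappa\|_k\le(2k)^{O(k^2)} .
\]
\end{prop}

\begin{proof}
Let $\gamma_k$ be the maximum of $1$ and of the numbers $\|M_\kappa\|_{k+1}$, $\|H_\kappa\|_{k+1}$ and $\|H_\kappa-M_\kappa\|_k$, over all compositions $\kappa$ of $k$. Let
\[
\Gamma_k=\max\{\gamma_{k_1}\cdots\gamma_{k_c}: c\ge0,\ k_1+\dots+k_c\le k-1\}.
\]
Subtract Lemma \ref{recM} from \eqref{recH} and isolate the trivial tree:
\[
H_\kappa-M_\kappa=R_\kappa-\sum_{\text{non-trees}}w(D,P)\prod_BH_{\kappa(B)}
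-\sum_{\substack{\text{non-trivial}\\\text{trees}}}\Bigl(\prod_BH_{\kappa(B)}-\prod_BM_{\kappa(B)}\Bigr).
\]

For a non-tree, the right side of \eqref{order} is at most $k$. By \eqref{prod} and \eqref{small}, both $\prod H_{\kappa(B)}$ and $\prod M_{\kappa(B)}$ then have $\|\cdot\|_k\le k^k\Gamma_k$.

For a non-trivial tree, the right side of \eqref{order} equals $k+1$. Write the difference of products as a telescoping sum of $c\le k$ products, each containing one factor $H_{\kappa(B)}-M_{\kappa(B)}$. For this factor we may use the index $|\kappa(B)|$ in place of $|\kappa(B)|+1$. So the difference has $\|\cdot\|_k\le k^{k+1}\Gamma_k$.

Summing over $\mathcal E_\kappa$ gives $\|H_\kappa-M_\kappa\|_k\le(2k)^{O(k)}\Gamma_k$. By Lemma \ref{count}, $\|M_\kappa\|_{k+1}\le\|C_\kappa\|_{k+1}\le(2k)^{O(k)}$, and these two bounds also control $\|H_\kappa\|_{k+1}$. Hence $\gamma_k\le(2k)^{A_0k}\Gamma_k$ for an absolute constant $A_0$. Since $k+(k-1)^2\le k^2$, induction gives $\gamma_k\le(2k)^{A_0k^2}$.
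\end{proof}

\section{Proof of Theorem \ref{conn}}\label{s4}

\subsection{Triples that are not admissible}

\begin{lemma}\label{vanish}
If a triple $T$, of any size, is not admissible, then $h_T=0$. If one of its partitions is $(1^n)$, then $T$ is admissible exactly when the other two equal $(n)$, and in that case $h_T=1$.
\end{lemma}

\begin{proof}
The second statement follows from \eqref{cauchy}, from symmetry and from the formula for $g(T)$. In the other cases Proposition \ref{ident} applies. If $g(T)<0$ it gives $h_T=0$, and if $g(T)=0$ it shows that $h_T$ is constant.

Suppose that $g(T)=0$ and $h_T(0)\neq0$. Then there is a rational function $\psi$ with ramification $T$. Place any two of the three partitions over $0$ and $\infty$, and let $d$ be the gcd of their parts. Then $\psi=\varphi^d$ for a rational function $\varphi$ of degree $n/d$. The local degrees of $\psi$ over $1$ are local degrees of $\varphi$, so they are at most $n/d$. Thus $T$ is admissible.
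\end{proof}

From now on $T=(\pi,\nu,\lambda[n])$ is admissible and $n\ge N(k)$, where $k=|\lambda|$. We put $s=\ell(\lambda)$. Then $v=k-s+2-g\le k+1$, so
\[
\pi_1\ge n/k,\qquad \nu_1\ge n/k,\qquad k+1-v=g+s-1 .
\]
Consider the lower bound
\begin{equation}\label{lower}
[b^{g-2i}e^i\,p_\pi q_\nu]\,M_\lambda\ \ge\ \Bigl(\frac n{16k}\Bigr)^{k+1-v}\qquad(0\le i\le g/2).
\end{equation}
By Proposition \ref{compare}, the same coefficient of $H_\lambda$ differs from the left side by at most $(2k)^{O(k^2)}n^{k-v}$. If $A$ is large enough, this error is at most half of the right side. So whenever \eqref{lower} holds, Proposition \ref{ident} gives $h_{T,i}>0$. Together with Lemma \ref{count}, it also gives the stated order of growth.

We build diagrams by \emph{cutting}. Let $E$ be a diagram with one excursion and $k-s+2$ steps. For $1\le m<s$, consider the time just after step number $1+\sum_{l\le m}(\lambda_l-1)$. At each of these $s-1$ times, insert a down step to height $0$ followed by an up step back to the same height, and join these two steps by an arc. The result is a connected diagram of shape $\lambda$ with the same free steps as $E$.

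\subsection{Positive Euler genus}
Suppose that $g\ge1$, and write $g=2i+t$. Put $\eta=\lfloor n/4k\rfloor$. Then $\eta\ge n/8k$, $\eta\ge2k$ and $\pi_1,\nu_1\ge4\eta$. Let $E$ consist of the following steps, in this order:
\begin{itemize}
\item free up steps of sizes $\nu_1,\nu_2,\dots$, reaching height $n$;
\item $t$ flat steps, with any levels in $\{1,\dots,\eta\}$;
\item $i$ \emph{valleys}, the $m$-th being a down step to a height $y_m$ joined by an arc to an up step back to $n$, where $y_1,\dots,y_i$ are distinct elements of $\{\eta+1,\dots,2\eta\}$;
\item free down steps of sizes $\dots,\pi_2,\pi_1$.
\end{itemize}
There are $v+t+2i=k-s+2$ steps. Let $D$ be obtained from $E$ by cutting.

We claim that $D$ is primitive. A factor of one of its excursions does not touch height $0$, so it is a run of consecutive steps of $E$. It starts with an up step from some height $y$, and it ends with a down step to $y$. All intermediate heights of $E$ exceed $\eta$, so $y>\eta$. By condition (2), the factor contains no flat step.

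The factor cannot start at the bottom of a valley, because $E$ visits each height $y_m$ only once. So it starts in the initial ascent, and $y\ge\nu_1$. It then contains the first step after this ascent. As $g\ge1$, that step is either flat or a descent to $y_1<y$. Both are impossible, which proves the claim.

There are $\eta^t(\eta)_i\ge(\eta/2)^{t+i}$ such diagrams $D$. Each has $i+s-1$ arcs, all of size at least $\eta$. They contribute at least $(\eta/2)^{t+2i+s-1}$ to the coefficient of $b^te^i\,p_\pi q_\nu$ in $M_\lambda$. This proves \eqref{lower}.

\subsection{Euler genus zero}
Let $d$ be the gcd of the parts of $\pi$ and $\nu$. Admissibility gives $\lambda_1\le n/d$. Since $h_T$ is constant, we only need $h_T>0$. We use the following theorem of Song and Xu \cite{SX}, whose case $s=1$ is due to Boccara \cite{Boc}.
\begin{quote}
Let $\pi,\nu$ be partitions of $n$, and let $d$ be the gcd of their parts. Let $\lambda_1,\dots,\lambda_s\ge2$ satisfy $\sum_m(\lambda_m-1)=\ell(\pi)+\ell(\nu)-2>0$. There is a rational function with $s+2$ branch points, of ramification $\pi$, $\nu$ and $(\lambda_m,1^{n-\lambda_m})$ for $1\le m\le s$, if and only if all $\lambda_m\le n/d$.
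\end{quote}

\emph{First case: $d\ge s$.} Take such a function $\psi$, with $\pi$ and $\nu$ over $0$ and $\infty$, and write $\psi=\varphi^d$. Outside $0$ and $\infty$, the function $\varphi$ has $s$ distinct critical values, with one critical point of local degree $\lambda_m$ over the $m$-th. By Riemann's existence theorem we may move these values to $s$ distinct $d$-th roots of unity, keeping $0$ and $\infty$ fixed. The $d$-th power of the new function has ramification $T$. So $h_T>0$. This case includes $s=1$.

\emph{Second case: $d<s$.} Call a part of $\pi$ or $\nu$ \emph{special} if it is not an integer multiple of $n/k!$. If no part were special, $n$ would divide $k!\,d$, which is impossible because $n>k\cdot k!$. By symmetry we may assume that $\nu$ has a special part. Its parts add up to $n$, so it has at least two.

Let $E$ consist of free up steps given by $\nu$, with a largest part first and a special part last, followed by free down steps $\dots,\pi_2,\pi_1$. Cut $E$. The $s-1$ new arcs have size at least $n/k$. Suppose that the last up step of $E$ lies in the $m$-th excursion. The earlier excursions have only one down step, and the later ones have only one up step, so all of these are primitive.

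The $m$-th excursion rises to height $n$ and then falls. So the sizes of its down steps and of its up steps form partitions $\pi'$ and $\nu'$ of $n$, with $\ell(\pi')+\ell(\nu')=\lambda_m+1$. Let $d'$ be the gcd of their parts. It divides a special part, so the integer $n/d'$ exceeds $k$. The first case, applied to the one-part partition $(\lambda_m)$, shows that $[p_{\pi'}q_{\nu'}]H_{(\lambda_m)}>0$.

This coefficient equals $[p_{\pi'}q_{\nu'}]M_{(\lambda_m)}$, because $\|H_{(\lambda_m)}-M_{(\lambda_m)}\|_{\lambda_m}$ is finite and $\ell(\pi')+\ell(\nu')>\lambda_m$. Hence the steps of the $m$-th excursion can be reordered into a primitive excursion. Do so, and attach the arcs to steps of the same sizes as before. We get a connected primitive diagram of shape $\lambda$, which contributes at least $(n/k)^{s-1}$ to $[p_\pi q_\nu]M_\lambda$. This proves \eqref{lower}, and completes the proof of Theorem \ref{conn}. \qed

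\section{Proof of Theorem \ref{main}}\label{s5}

The only triple of size $1$ contributes $p_1q_1r_1$ to $F$. Hence
\[
\tau=\exp\Bigl(\frac{p_1q_1r_1}{1+b}\Bigr)\,
\exp\Bigl(\frac1{1+b}\sum_{|T|\ge2}\frac{h_T}{|T|}\,p_\pi q_\nu r_\mu\Bigr).
\]
Extract the coefficient of $p_{\rho[n]}q_{\delta[n]}r_{\lambda[n]}$. If the second factor supplies a monomial of size $|\rho|+j$, the first contributes $(1+b)^{-(n-|\rho|-j)}/(n-|\rho|-j)!$. Now multiply by
\[
z_{\rho[n]}(1+b)^{\ell(\rho[n])}=z_\rho\,(n-|\rho|)!\,(1+b)^{\ell(\rho)+n-|\rho|}.
\]
We obtain the expansion of $f_{\lambda\delta}^\rho$ in the basis $(n-|\rho|)_j$, with
\begin{equation}\label{aj}
a_j(b)=z_\rho\sum_S\frac{(1+b)^{\ell(\rho)+j-\#S}}{\operatorname{aut}S}\prod_{T\in S}\frac{h_T(b)}{|T|}.
\end{equation}
Here $S$ runs over the splittings of order $j$, $\#S$ is the number of its triples, and $\operatorname{aut}S$ is the product of the factorials of their multiplicities. The exponent of $1+b$ is non-negative, because each triple uses at least one part of $\rho\cup(1^j)$.

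By Lemma \ref{vanish}, only admissible splittings contribute. This proves (1).

For (2), assume that all parts of $\delta$ are at least $N(|\lambda|)$; the argument for $\rho$ is the same. Let $T$ be a triple of an admissible splitting. If $T$ contains no part of $\lambda$ or no part of $\delta$, then $h_T=1$ by Lemma \ref{vanish}. Otherwise its third partition is $\lambda'[m]$, where $\lambda'$ is a non-empty proper partition made of parts of $\lambda$, and
\[
m=|T|\ge N(|\lambda|)\ge N(|\lambda'|).
\]
By Theorem \ref{conn}, $h_T$ is a non-zero polynomial with non-negative coefficients. So every admissible splitting contributes such a polynomial to \eqref{aj}. It follows that $a_j\in\Q_{\ge0}[b]$, and that $a_j\neq0$ exactly when an admissible splitting of order $j$ exists.

Finally, $j!\,a_j(b)$ is the $j$-th forward difference of $n\mapsto f_{\lambda\delta}^\rho(n;b)$ at $n=|\rho|$. Ben Dali \cite{BD23} proved that every $c^\pi_{\mu\nu}$ lies in $\mathbb Z[b]$. Hence $j!\,a_j(b)\in\N[b]$. A non-zero element of $\N[b]$ is positive for $b>0$, which gives the statement on the degree. \qed

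\section{A link with Jack characters}\label{s6}

For a proper partition $\rho$ and a partition $\xi$ of $n$, the Jack characters are
\[
\theta_{\rho\cup(1^j)}(\xi)=\binom{n-|\rho|}{j}\,[p_{\rho[n]}]J_\xi ,
\]
with the value $0$ if $n<|\rho|$. Taking the scalar product of $\tau$ with $J_\xi(p)$ gives
\[
\theta_\lambda\,\theta_\delta=\sum_{\rho\text{ proper}}\ \sum_{j\ge0}j!\,a_j(b)\;\theta_{\rho\cup(1^j)},
\]
where $a_j(b)$ is the coefficient attached to $(\lambda,\delta,\rho)$. Theorem \ref{main} therefore says that the whole product $\theta_\lambda\theta_\delta$ has coefficients in $\N[b]$ as soon as the parts of $\delta$ are at least $N(|\lambda|)$. This is \'Sniady's conjecture for these products.

For a fixed $\lambda$, formula \eqref{aj} and Theorem \ref{conn} show that the conjecture for all $\delta$ and $\rho$ would follow from the positivity of finitely many polynomials. These are the $h_T$ with $T=(\pi,\nu,\lambda'[m])$, where $\lambda'$ is made of parts of $\lambda$ and $m<N(|\lambda'|)$. Our method does not reach them: for such $m$, the error term in Proposition \ref{compare} is no longer smaller than the lower bound \eqref{lower}.

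\end{document}
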